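\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\act}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Skel}{Skel}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Simplicial descent by the argument principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Asplund's theorem that the Chekanov--Eliashberg dg-algebra of the attaching spheres of a Weinstein manifold is a colimit over any simplicial decomposition. The decomposition cuts the contact boundary along one wall for each vertex. By the argument principle, the Reeb chords on one side of a wall generate a dg-subalgebra. This places the whole descent diagram inside a single dg-algebra, with no bound on the action. We finish the proof by shrinking the contact form at a wall and by enlarging it beyond the walls.
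\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
A simplicial decomposition $(C,\boldsymbol V)$ presents a Weinstein manifold $X$ as a union of blocks $V_\tau\times T^*\varDelta^\tau$, one for each face $\tau$ of a finite simplicial complex $C$. Handle decompositions $\boldsymbol h$ of the $V_\tau$ determine a subcritical part $X_0\subset X$ and a link $\varSigma=\varSigma(\boldsymbol h)\subset\partial X_0$ of attaching spheres. For a face $\sigma$, let $\varSigma_{\supset\sigma}$ be the sublink coming from the faces $\tau\supset\sigma$. Let $X(\sigma)$ be the Weinstein cobordism in which every other $V_\tau$ is replaced by the symplectization of a contactization. We give a new proof of the main theorem of \cite{Asp}.

\begin{thm}[Theorem \ref{thm:descent}]\label{thm:intro}
For every simplicial decomposition $(C,\boldsymbol V)$ of $X$ there is a quasi-isomorphism of dg-algebras
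\[
CE^*(\varSigma;X_0)\cong\colim_{\sigma\in C}CE^*(\varSigma_{\supset\sigma};X(\sigma)_0)\,.
\]
More precisely, for a suitable contact form there are dg-subalgebras $\A_\sigma\subset CE^*(\varSigma;X_0)$, each freely generated by a set of Reeb chords, with the following properties.
\begin{enumerate}
\item $\A_\sigma$ is quasi-isomorphic to $CE^*(\varSigma_{\supset\sigma};X(\sigma)_0)$.
\item If $\sigma\subset\tau$, then every generator of $\A_\tau$ is a generator of $\A_\sigma$.
\item The map $\colim_{\sigma\in C}\A_\sigma\to CE^*(\varSigma;X_0)$ is an injective quasi-isomorphism.
\end{enumerate}
\end{thm}

The displayed formula is understood in the sense of (1)--(3), as it is in \cite{Asp}. That the diagram lies inside the dg-algebra of one fixed contact form, with no action bound, is a slight strengthening.

\begin{rmk}[Coefficients]
We work over a field $\mathbb F$, with one idempotent for each component of the link. Thus $\A_\sigma$ is an algebra over $\boldsymbol k_\sigma=\bigoplus_{i\in\pi_0(\varSigma_{\supset\sigma})}\mathbb Fe_i$. Distinct idempotents stay orthogonal in the colimit. In other words, we take the colimit of the corresponding dg-categories. Gradings and signs on each piece are those inherited from $(X_0,\varSigma)$.
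\end{rmk}

\begin{rmk}[Foundations]
We take as given the construction and invariance of Chekanov--Eliashberg dg-algebras by counts of anchored disks, as \cite{Asp} does. The properties used are listed in Section \ref{sec:ce}. From \cite{Asp} we take only definitions.
\end{rmk}

\subsection{Walls and dg-subalgebras}
Each vertex $j$ of $C$ gives a hypersurface $S_j\subset\partial X_0$, which separates the blocks containing $j$ from the others. We call it a wall, and we choose the contact form so that the Reeb flow is hyperbolic along its dividing set $\varGamma_j$. The proof has three steps.
\begin{enumerate}
\item Comparing winding numbers around $\varGamma_j$ shows that the chords on one side of $S_j$ generate a dg-subalgebra. The chords that cross no wall then generate a colimit, for formal reasons.
\item Since the walls are subcritical, shrinking the contact form at a wall removes all short chords that cross it. Hence the crossing chords do not contribute to cohomology.
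\item Enlarging the contact form outside the blocks $\tau\supset\sigma$ keeps holomorphic curves of small action from leaving them. This identifies $\A_\sigma$.
\end{enumerate}

The proof in \cite{Asp} locates all short chords inside thin handles of nested sizes and computes their indices. It builds an almost complex structure with a foliation by complex hypersurfaces, identifies disks in a handle with disks in lower dimension, and takes a limit of diagrams. None of this is needed here, and the argument is the same for all $\dim C$. In exchange, we do not describe the generators as chords in the lower-dimensional manifolds $\partial V_{\tau,0}$. That description is not part of the theorem.

\begin{rmk}[Earlier work]
The case $C=\varDelta^1$ is due to Asplund and Ekholm \cite{AE}. It has predecessors in \cite{Siv,HS} and a sutured relative in \cite{Dat}, and the analogue for wrapped Fukaya categories is \cite{GPS2}. The hyperbolic model at the dividing set and the use of positivity of intersections come from \cite{AE,Asp}. Filtrations by intersection with a single invariant contact submanifold of codimension two appear in \cite{EENS,CF}, and the winding estimates are of the kind introduced in \cite{HWZ}, see also \cite{MoS}. The dimension count in the second step is the one used in \cite{AE,Asp} and for stop removal in \cite{GPS2}. Our contribution is to show that these tools suffice, applied to one wall at a time.
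\end{rmk}

\subsection*{Outline}
In Section \ref{sec:setup} we describe the walls and the contact forms, and recall the properties of Chekanov--Eliashberg dg-algebras that we use. The three steps are carried out in Sections \ref{sec:disks}, \ref{sec:pinch} and \ref{sec:local}.

\section{Simplicial decompositions}\label{sec:setup}

\subsection{Blocks and walls}\label{sec:walls}
Let $\dim X=2n$, and identify a face of $C$ with its set of vertices. A simplicial decomposition assigns to each face $\tau$ a Weinstein manifold $V_\tau$ of dimension $2(n-\dim\tau)$ and a Weinstein hypersurface $P_\tau\hookrightarrow\partial V_\tau$. Here $P_\tau$ is the join, over the link of $\tau$, of the $V_{\tau'}$ with $\tau'\supsetneq\tau$. The join $X$ is obtained by attaching the blocks $V_\tau\times T^*\varDelta^\tau$ to each other along these hypersurfaces, and $X_0$ is the join of the subcritical parts $V_{\tau,0}$. Each top core disk $\ell$ of $V_\tau$ contributes the sphere $(\partial\ell\times\varDelta^\tau)\cup(\ell\times\partial\varDelta^\tau)$ to $\varSigma$. We write $\varSigma_\tau$ for the union of these spheres.

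We use the sectorial model of this construction. Up to deformation, attaching a handle along a Weinstein hypersurface is the same as gluing the complementary Liouville sectors. Moreover, a sector whose boundary is glued from pieces can be given corners, with these pieces as faces. See \cite[\S2]{GPS1} and \cite[\S12]{GPS2}. Apply this to the pairs $(V_{\tau,0},P_{\tau,0})$, in order of decreasing $\dim\tau$. We get subcritical sectors-with-corners $\bar V_\tau$, with one face $\bar V_{\tau\cup j}$ for each vertex $j$ in the link of $\tau$, and
\[
X_0=\bigcup_{\tau\in C}B_\tau\,,\qquad B_\tau=(\bar V_\tau\times T^*\varDelta^\tau,\ \lambda_{\bar V_\tau}+\lambda_{\mathrm{can}})\,.
\]
The blocks $B_\tau$ and $B_{\tau\cup j}$ are glued along $\bar V_{\tau\cup j}\times T^*\varDelta^\tau$. In $B_\tau$, the link $\varSigma$ is the product of the zero section with the Legendrian formed by the attaching spheres of $V_\tau$ and the top core disks of $P_\tau$.

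Fix $j$, and let $y_j$ be the collar coordinate across all the faces between $B_\tau$ and $B_{\tau\cup j}$, positive on the side of $B_{\tau\cup j}$. We let it range over $(-2,2)$ and extend it by $\pm2$ to a function on $X_0$, which is invariant under the Liouville flow. The model has the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item For a set $I$ of vertices, the region where $|y_j|<2$ for all $j\in I$ is
\[
\Big(F_I\times T^*(-2,2)^I,\ \lambda_{F_I}+\sum_{j\in I}x_j\,dy_j\Big)\,.
\]
Here $F_I$ is the join of the subcritical parts over the link of $I$. It is empty if $I$ is not a face.
\item Where $|y_j|<2$, the link $\varSigma$ lies in $\{x_j=0\}$ and is invariant under $\partial_{y_j}$.
\item $\Skel F_I$ is a finite union of submanifolds of dimension less than $n-|I|$.
\end{enumerate}
Property (W3) says that $F_I$, which has dimension $2(n-|I|)$, is subcritical.

Let $(Y,\xi)=\partial X_0$, and define subsets of $Y$ by
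\[
S_j=\{y_j=0\},\qquad \varGamma_j=\{x_j=y_j=0\},\qquad D_j=\{y_j\ge0\}\,.
\]
We call $S_j$ a \emph{wall} and $\{|y_j|\le1\}$ its \emph{collar}. Put $\varGamma_I=\bigcap_{j\in I}\varGamma_j$ and $D_I=\bigcap_{j\in I}D_j$, so that $\varGamma_\varnothing=D_\varnothing=Y$. The $D_j$ cover $Y$, and $D_I$ is the part of $Y$ in the blocks $B_\tau$ with $\tau\supset I$. In particular $\varSigma_\tau$ meets $D_\sigma$ only if $\tau\supset\sigma$.

\subsection{Stopping away from a face}\label{sec:stop}
In $X(\sigma)$, each $V_\tau$ with $\tau\not\supset\sigma$ is replaced by half of the symplectization of the contactization of its hypersurface. In the sectorial model such a block is an infinite collar on the faces along which it is attached. Together, these blocks form one infinite collar on the boundary of the union of the remaining blocks. So $X(\sigma)$ is this union stopped along its boundary, in the sense of \cite[\S1.2]{AE}. We now fix notation for this.

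Choose a smooth nonincreasing function $\mu$ on $[-2,2]$ which is constant near $-2$, vanishes on $[0,2]$, and satisfies $\mu(-1)=4$ and $\mu'<0\le\mu''$ on $[-1,0)$. Let
\[
m=\sum_{j\in\sigma}\mu(y_j)\,.
\]
Then $D_\sigma=\{m=0\}$. On $\{m<4\}$, let $v$ be the contact vector field with Hamiltonian $\sum_{j\in\sigma}\mu'(y_j)x_j$. It vanishes on $D_\sigma$, and $dm(v)>0$ elsewhere. The level set $\{m=3\}$ is the rounded boundary. It corresponds to the subcritical part $Q_0$ of the Weinstein hypersurface $Q$ along which the blocks $\tau\supset\sigma$ are attached to the rest of $X$.

The cobordism $X(\sigma)_0$ contains $X_0\cap\{m<4\}$. Beyond $\{m=3\}$, its positive boundary $Y(\sigma)$ is the complement of a rounded box $Q_0\times[-\delta,\delta]$ in the contactization
\[
(Q\times\R,\ \beta=dz+\lambda_Q)\,.
\]
The gluing matches $v$ with the dilation $Z_Q+z\partial_z$, where $Z_Q$ is the Liouville field. So $v$ extends to all of $Y(\sigma)$. The link $\varSigma_{\supset\sigma}$ is closed up by cores lying in $Q\times\{0\}$, hence $v$ is tangent to it. The dg-algebra $CE^*(\varSigma_{\supset\sigma};X(\sigma)_0)$ is computed with any contact form that is a constant multiple of $\beta$ outside a compact set.

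\subsection{Admissible contact forms}
A contact form $\alpha$ on $Y$ corresponds to a positive function $r$ on $X_0\setminus\Skel X_0$ which is homogeneous of degree one for the Liouville flow. The form is the restriction of the Liouville form to $\{r=1\}\cong Y$, and its Reeb flow is the Hamiltonian flow of $r$ on this level set. Larger functions give smaller forms.

\begin{dfn}
We call $r$ and $\alpha$ \emph{admissible} if for every vertex $j$ there are smooth positive functions $a_j,b_j$ on the collar $\{|y_j|\le1\}$ such that
\begin{equation}\label{eq:adm}
\partial r/\partial x_j=a_jx_j\,,\qquad \partial r/\partial y_j=-b_jy_j\,.
\end{equation}
\end{dfn}

The admissible functions form a convex cone. In the collar the Reeb flow satisfies
\begin{equation}\label{eq:flow}
\dot y_j=a_jx_j\,,\qquad \dot x_j=b_jy_j\,.
\end{equation}
So $\varGamma_j$ is invariant, and any other trajectory which meets $S_j$ crosses it transversely. By (W2), a Reeb chord of $\varSigma$ either lies in $\varGamma_j$, or is disjoint from $S_j$, or \emph{crosses} $S_j$ at an interior point.

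Fix a smooth positive function $G(\rho,x)$ on $([0,\infty)\times\R)\setminus\{0\}$ with the following properties. It is homogeneous of degree one and even in $x$, it satisfies $G_\rho\ge0$ and $G_x/x>0$, and it is independent of $\rho$ where $\rho\le|x|$. One can take the gauge function of a convex curve with flat top and bottom.

\begin{lma}\label{lma:exist}
Admissible forms exist, and a generic one is nondegenerate.
\end{lma}

\begin{proof}
Choose positive homogeneous functions $\rho_I$ on $F_I\setminus\Skel F_I$, extended by zero, where $F_\varnothing=X_0$. Let $\eta$ be a cutoff function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Put
\[
\tilde r=\sum_I\ \prod_{j\in I}\eta(y_j)\prod_{j\notin I}(1-\eta(y_j))\ G\big(\rho_I,|(x_j)_{j\in I}|\big)\,.
\]
In the collar of $S_j$ only terms with $j\in I$ occur. So there $\tilde r$ is independent of $y_j$ and satisfies the first condition in \eqref{eq:adm}. Then $\tilde r/\prod_jg(y_j)$ is admissible, for any $g>0$ which equals $1+y^2$ on $[-1,1]$ and is constant near $\pm2$.

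Now consider a piece of a Reeb trajectory, and let $I$ be the set of $j$ for which it lies in $\varGamma_j$. For $j\notin I$, the product $x_jy_j$ is strictly increasing along it in the collar of $S_j$. So at a generic point of the piece, $x_jy_j\ne0$ for all those $j\notin I$ whose collar contains the point. Any small perturbation of $r|_{\varGamma_I}$ supported near such a point extends to an admissible perturbation of $r$, by extending it evenly in $x_j$ and $y_j$ for $j\in I$. The usual transversality argument therefore applies inside each $\varGamma_I$. In the directions normal to $\varGamma_I$, nondegeneracy follows from \eqref{eq:flow}.
\end{proof}

\subsection{Chekanov--Eliashberg dg-algebras}\label{sec:ce}
The symplectic normal planes $\langle\partial_{x_j},\partial_{y_j}\rangle$ of the $\varGamma_j$ are mutually orthogonal. So we can fix a compatible complex structure on $\xi$ which preserves every $T\varGamma_j\cap\xi$. This is the only condition we impose on it.

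A \emph{path} is a family of admissible forms $\alpha_t$ which is nondecreasing in $t\in\R$ and equal to nondegenerate forms $\alpha_\pm$ for $\pm t\gg0$. It defines an exact cobordism $(\R\times Y,d(e^t\alpha_t))$ containing the Lagrangian $\R\times\varSigma$. We extend the complex structure on $\xi$ by $J\partial_t=R_{\alpha_t}$. Then each $\R\times\varGamma_j$ is a $J$-complex hypersurface. A constant path gives the symplectization. For anchoring we also choose extensions of $J$ over the filling $X_0$ for $\alpha_\pm$, and a homotopy between them.

For a nondecreasing function $\psi\colon\R\to[0,1]$, the form $d(\psi(t)\alpha_t)$ is nonnegative on complex lines. If $u$ is a holomorphic curve whose only positive puncture is at $c$, then Stokes' theorem gives
\begin{equation}\label{eq:energy}
0\le\int u^*d(\psi\alpha_t)\le\act(c)\,,
\end{equation}
where $\act$ denotes action. For $\psi=1$ the integral is $\act(c)$ minus the total action of the negative punctures.

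Write $CE^*(\alpha)$ for the dg-algebra of $\varSigma$ computed with $\alpha$. It does not change when $\alpha$ is multiplied by a constant. We use the following standard properties, see \cite{BEE,Ekh}, \cite[\S5.5]{EO} and \cite[Appendix A]{EN}. They are used on $Y(\sigma)$ as well, see \cite{AE,CGHH}.
\begin{enumerate}[label=(F\arabic*)]
\item The differential counts anchored disks in the symplectization. A path induces a dg-algebra map $\Phi\colon CE^*(\alpha_+)\to CE^*(\alpha_-)$, which counts anchored disks in the cobordism. It is the identity for a constant path. A homotopy of paths induces a chain homotopy, which is the twisted derivation determined by counts of disks in the family. Concatenation of paths induces composition, up to such a homotopy. Deformations of the filling and the link preserve the quasi-isomorphism type.
\item Each coefficient in (F1) is the count of a compactified moduli space of buildings, all of whose components have exactly one positive puncture. The count is zero if this space is empty, and it is the usual signed count if the space is regular. If two geometric situations agree near all the buildings below some action, then the counts below that action can be chosen equal.
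\end{enumerate}
As in \cite{AE,Asp}, $J$ need not be generic, and the counts are taken after an abstract perturbation near the moduli spaces.

\section{Simplicial descent}

\subsection{Holomorphic disks}\label{sec:disks}

\begin{lma}\label{lma:winding}
Let $u$ be a holomorphic disk in the cobordism of a path, with boundary on $\R\times\varSigma$. Suppose that $u$ has one positive puncture, at a chord $c$, and any number of negative boundary and interior punctures. If $c$ is contained in $\{y_j\ge0\}$, or in $\{y_j\le0\}$, then so is the chord at every negative boundary puncture.
\end{lma}

\begin{proof}
Drop the index $j$. With $\eta$ as in Lemma \ref{lma:exist} and any fixed admissible $r$, define
\[
\zeta=y-i\,\eta(y)\,x/r\colon Y\longrightarrow\mathbb C\,.
\]
This function vanishes exactly on $\varGamma$, is real on $\varSigma$, and preserves the orientation of the normal plane of $\varGamma$. If $u$ lies in $\R\times\varGamma$ there is nothing to prove, so assume that it does not.

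Since $\R\times\varGamma$ is complex, $\zeta\circ u$ solves a linear Cauchy--Riemann equation with real boundary values near its zeros, and near the punctures that are asymptotic to $\varGamma$. We use two standard facts about nonzero solutions of such equations.
\begin{enumerate}[(i)]
\item Zeros are isolated and have positive multiplicity, both in the interior and, by reflection, on the boundary \cite[\S2.3]{MS}.
\item At a puncture asymptotic to a nondegenerate chord or orbit in $\varGamma$, we have $\zeta\circ u=e^{\nu s}(w(\theta)+o(1))$ in strip-like or cylindrical coordinates $(s,\theta)$. Here $\nu<0$ at a positive puncture and $\nu>0$ at a negative one, and $w$ is a nowhere vanishing solution of
\[
\dot w=Lw+\nu Jw\,.
\]
It has real endpoints for a chord and is periodic for an orbit, and $L$ is the normal part of the linearized Reeb field. See \cite[\S3]{RS} and \cite[Appendix A]{Sie}.
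\end{enumerate}

For a puncture $p$, let $\varDelta_p$ be the change of $\arg(\zeta\circ u)$ along a cross-section near $p$, traversed in the Reeb direction. Let $p_+$ be the positive puncture. Count interior zeros twice and boundary zeros once, with multiplicity, and call the total $N$. The argument principle gives
\begin{equation}\label{eq:argument}
0\le\pi N=\varDelta_{p_+}-\sum_{p\text{ negative}}\varDelta_p\,.
\end{equation}

By \eqref{eq:flow}, the Reeb flow turns $\zeta$ counterclockwise on the imaginary axis and, in the collar, clockwise on the real axis. The same holds for $L$. This gives three estimates.
\begin{itemize}
\item If the chord or orbit at $p$ is not in $\varGamma$, then $\varDelta_p$ is $\pi$ times the number of its crossings with $S$.
\item If $p$ is a negative puncture in $\varGamma$, then $\nu>0$, so $w$ crosses the imaginary axis only counterclockwise. Hence $\varDelta_p\ge0$.
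\item If $c\subset\varGamma$, then $\nu<0$ at $p_+$, so $w$ crosses the real axis only clockwise. It starts and ends on that axis, hence $\varDelta_{p_+}\le-\pi$.
\end{itemize}
The last case contradicts \eqref{eq:argument}. So $c$ is disjoint from $S$, and $\varDelta_{p_+}=0$. Now \eqref{eq:argument} forces $N=0$ and $\varDelta_p=0$ for all $p$. Thus no negative chord crosses $S$, and $y\circ u$ has the same sign on all boundary arcs. Every negative chord therefore lies in $\varGamma$ or on the same side as $c$.
\end{proof}

\begin{dfn}
Let $I$ be a face or the empty set, and let $W$ be a set of vertices. Define $\A(I,W;\alpha)\subset CE^*(\alpha)$ to be the algebra over $\boldsymbol k_I$ generated by the chords which lie in $D_I$ and cross no wall $S_j$ with $j\in W$. Here $\boldsymbol k_\varnothing$ contains all the idempotents, so that $\A(\varnothing,\varnothing;\alpha)=CE^*(\alpha)$.
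\end{dfn}

\begin{cor}\label{cor:sub}
Each $\A(I,W;\alpha)$ is a dg-subalgebra. The map $\Phi$ of a path restricts to a quasi-isomorphism $\A(I,W;\alpha_+)\to\A(I,W;\alpha_-)$ which does not increase action.
\end{cor}

\begin{proof}
Apply Lemma \ref{lma:winding} to the disk components of a building, starting from the top. By (F2), the differential, the maps $\Phi$ and the chain homotopies all preserve $\A(I,W)$.

For a large constant $\kappa$ there is a path with $\kappa\alpha_-$ at the positive end and $\alpha_+$ at the negative end. By convexity, its concatenations with the given path, in either order and suitably rescaled, are homotopic to paths that only rescale the form. Such paths become constant after reparametrizing $t$. So by (F1), $\Phi$ has a homotopy inverse on $\A(I,W)$. The statement about action follows from \eqref{eq:energy}.
\end{proof}

\subsection{Removing the crossing chords}\label{sec:pinch}
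The next lemma is the only place where subcriticality is used.

\begin{lma}\label{lma:pinch}
Let $\alpha$ be admissible, let $k$ be a vertex, and let $\act>0$. There is a nondegenerate admissible form $\alpha'\le\alpha$ with no chord of action at most $\act$ that crosses $S_k$.
\end{lma}

\begin{proof}
Drop the index $k$. Replace $r$ by $2r$, so that small perturbations do not affect the inequality $\alpha'\le\alpha$. Let $\rho$ be the function on $F$ obtained by restricting $r$ to $x=y=0$. It vanishes exactly on $\Skel F$. Multiply $G$ by a constant so that $G(\rho,x)\ge r$ in the collar.

Let $\chi(y)$ be a cutoff function which is even, nonincreasing in $|y|$, equal to $1$ for $|y|\le\frac12$, and equal to $0$ for $|y|\ge1$. For $0<\eps<\frac12$, let $f_\eps(y)>0$ be smooth, even, nondecreasing in $|y|$, and equal to $|y|$ for $|y|\ge\eps$. Put $f_0(y)=|y|$, and define
\[
r_\eps=(1-\chi)\,r+\chi\,\frac{G(\rho,x)}{f_\eps(y)}\ \ge\ r\,.
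\]
The function $r_0$ is defined off the wall, and $r_\eps=r_0$ where $|y|\ge\eps$.

Each $r_\eps$ satisfies \eqref{eq:adm} for every wall, but with $a_j,b_j\ge0$. For the wall $S$ this uses $G/f_\eps\ge r$. For the other walls it uses $G_\rho\ge0$ and the fact that $\rho$ satisfies \eqref{eq:adm}. The flow of $r_\eps$ on $\{r_\eps=1\}$ has the following two properties.
\begin{enumerate}[(a)]
\item In the collar, $xy$ is nondecreasing and $\frac{d}{dt}y^2=2axy$. So along a trajectory starting with $xy\ge0$, the value $|y|$ does not decrease until the trajectory leaves the collar.
\item In the slab $\{|y|\le\frac12\}$ the function $\rho$ is conserved, and $\rho\le G(\rho,x)=f_\eps(y)$.
\end{enumerate}
Consider the compact sets
\[
K_\pm=\{r_0=1,\ \rho=0,\ |y|=\tfrac12,\ \pm xy>0\}\,.
\]
By (b), an $r_0$-trajectory entering the slab can run into the wall only if it enters through $K_-$.

\emph{General position.} We claim that, after an admissible perturbation of $r$ outside the collar, no $r_0$-trajectory starting in $(\varSigma\setminus S)\cup K_+$ reaches $K_-$. Such a trajectory is embedded up to its first point in $K_-$, and by (a) it has points outside the collar. Let $I$ be the set of $j$ for which it lies in $\varGamma_j$. The perturbations in Lemma \ref{lma:exist} make all such intersections transverse inside $\varGamma_I$. By (W2) and (W3),
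\[
\dim(\varSigma\cap\varGamma_I)=n-|I|-1\,,\qquad\dim(K_\pm\cap\varGamma_I)\le n-|I|-2\,.
\]
So the flow-out of $\varSigma\cup K_+$ in $\varGamma_I$ has dimension at most $n-|I|$. Since $(n-|I|)+(n-|I|-2)<\dim\varGamma_I$, it misses $K_-$. This proves the claim. It follows that $r_0$-trajectories starting in $(\varSigma\setminus S)\cup K_+$ exist for all positive times.

\emph{Small $\eps$.} For $\delta>0$ consider the compact set
\[
U_\delta=\{r_0=1,\ \rho\le\delta,\ |y|=\tfrac12,\ xy\ge0\}\,.
\]
These sets shrink to $K_+$ as $\delta\to0$. Fix $\delta<\frac12$ so small that the $r_0$-trajectories from $U_\delta$ exist up to time $\act$. By compactness there is $0<\eps<\delta$ such that the $r_0$-trajectories from $U_\delta\cup(\varSigma\cap\{|y|\ge\delta\})$ stay in $\{|y|>\eps\}$ up to time $\act$. They are therefore also $r_\eps$-trajectories.

An $r_\eps$-trajectory starting in $\varSigma\cap\{0<|y|<\delta\}$ has $\rho\le\delta$ by (b). By (a) it does not approach the wall while in the slab, and it can leave the slab only through $U_\delta$. Hence no $r_\eps$-trajectory from $\varSigma\setminus\varGamma$ meets $S$ within time $\act$.

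\emph{Perturbation.} Adding a small multiple of $r$ makes $r_\eps$ admissible. So there are nondegenerate admissible functions $r'$ converging to $r_\eps$. Suppose that each has a chord of action at most $\act$ which crosses $S$. By (a), which holds for $r'$ as well, this chord also meets $\{|y|\ge1\}$. A subsequence converges to an $r_\eps$-trajectory of length at most $\act$ which starts on $\varSigma$ and meets both $S$ and $\{|y|\ge1\}$. It does not start on the invariant set $\varGamma$, and this is a contradiction.
\end{proof}

\begin{cor}\label{cor:remove}
The inclusion $\A(I,W\cup\{k\};\alpha)\subset\A(I,W;\alpha)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Take a cycle in the quotient complex. It is a sum of words of action at most $\act$, for some $\act$. Choose $\alpha'$ as in Lemma \ref{lma:pinch}, and a path with $\alpha_+=\alpha$ and $\alpha_-=\alpha'$. By Corollary \ref{cor:sub} and the five lemma, $\Phi$ induces a quasi-isomorphism of quotient complexes. It sends our cycle to zero, because it does not increase action. So the quotient is acyclic.
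\end{proof}

\subsection{Localizing dg-subalgebras}\label{sec:local}

\begin{lma}\label{lma:local}
For a suitable contact form on $Y(\sigma)$ there is an isomorphism of dg-algebras
\[
\A(\sigma,\varnothing;\alpha)\cong CE^*(\varSigma_{\supset\sigma};X(\sigma)_0)\,.
\]
\end{lma}

\begin{proof}
We use $m$, $v$ and $\beta$ from Section \ref{sec:stop}.

\emph{Generators.} For a contact form $\gamma$, the function $h=\gamma(v)$ satisfies $\mathcal L_v\gamma=R_\gamma(h)\,\gamma$. Say that $v$ \emph{expands} $\gamma$ where $R_\gamma(h)>0$. It expands $\beta$, since then $h=z$. It expands every admissible form on $\{0<m<4\}$, since by \eqref{eq:flow}
\[
\frac{d}{dt}\sum_{j\in\sigma}\mu'(y_j)x_j=\sum_{j\in\sigma}\big(\mu''(y_j)\,a_jx_j^2+\mu'(y_j)\,b_jy_j\big)>0\,.
\]
Choose a constant $\kappa$ with $\kappa\beta\ge\alpha$ on $\{3\le m\le\frac72\}$. Define a form $\alpha'$ on $Y(\sigma)$ by interpolating from $\alpha$ to $\kappa\beta$ in this region, using a monotone cutoff function of $m$. Then $v$ expands $\alpha'$ everywhere outside $D_\sigma$. The function $h$ vanishes on $D_\sigma$ and on $\varSigma_{\supset\sigma}$, so all chords of $\alpha'$ lie in $D_\sigma$. The two algebras in the lemma thus have the same generators.

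\emph{Enlarging the outside.} Let $f(m)$ equal $1$ for $m\le1$, increase strictly on $[1,2]$, and equal $2$ for $m\ge2$ and on the rest of $Y(\sigma)$. For integers $p\ge0$ put
\[
\alpha_p=f^p\alpha\quad\text{on }Y,\qquad\alpha_p'=f^p\alpha'\quad\text{on }Y(\sigma)\,.
\]
The forms $\alpha_p$ are admissible. We make them nondegenerate by small admissible perturbations in $\{1<m<2\}$, and make the same perturbations of $\alpha'_p$. The field $v$ still expands $\alpha'_p$ outside $D_\sigma$. So the dg-algebras
\[
\mathcal B_p=\A(\sigma,\varnothing;\alpha_p)\,,\qquad\mathcal B_p'=CE^*(\alpha_p')
\]
are all freely generated by the $\alpha$-chords in $D_\sigma$. Let $\iota_p\colon\mathcal B_p\to\mathcal B'_p$ be the algebra map which is the identity on generators.

Join consecutive forms by linear interpolation of their Hamiltonians, and use the same almost complex structures on $Y$ and $Y(\sigma)$ over $\{m\le3\}$. We get dg-algebra maps
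\[
\Phi_p\colon\mathcal B_{p+1}\to\mathcal B_p\,,\qquad\Phi_p'\colon\mathcal B'_{p+1}\to\mathcal B'_p\,.
\]
The paths are constant near $D_\sigma$. By \eqref{eq:energy} with $\psi=1$, the only disk from a generator $c$ to a chord of the same action is the trivial strip, which is regular. So both maps send $c$ to $c$ plus words in shorter chords. They are therefore isomorphisms. They restrict to isomorphisms of the dg-subalgebras generated by chords of action less than any given $\act$, which we denote by a superscript $<\act$.

\emph{Confinement.} We claim that there is $\hbar>0$, independent of $p$, with the following property. No curve involved in the differentials of $\mathcal B_p,\mathcal B'_p$ or in $\Phi_p,\Phi'_p$ meets $\{m=\frac52\}$ if its positive action is less than $2^p\hbar$.

On the shell $\{2\le m\le3\}$ the path is $\alpha_t=T(t)\alpha$, with $T\ge2^p$ nondecreasing. In the coordinate $\tilde t=\int dt/T(t)$, the structure $J$ there is the cylindrical one of $\alpha$. Suppose that $u$ meets $\{m=\frac52\}$ at height $\tilde t_0$. Let $\psi=\psi_0(\tilde t-\tilde t_0)$, for a fixed $\psi_0\colon\R\to(0,1)$ with $\psi_0'>0$. The monotonicity lemma \cite[\S4]{Sik} says that a nonconstant holomorphic curve, possibly with Lagrangian boundary, has area bounded below in a fixed ball centered on it. So the integral of $d(\psi\alpha)$ over the part of $u$ in the shell is at least a constant $\hbar>0$. On complex lines in the shell we have $d(\psi\alpha_t)\ge2^pd(\psi\alpha)$. By \eqref{eq:energy}, the positive action of $u$ is at least $2^p\hbar$.

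For the anchors, fix one almost complex structure on the part of the filling over the shell. For the form $T\alpha$, use its image under the Liouville flow for time $\log T$, with the end reparametrized as above. This multiplies areas by at least $T$, so the same estimate holds after decreasing $\hbar$. This proves the claim.

\emph{Conclusion.} A building whose positive puncture is in $D_\sigma$ and has action less than $2^p\hbar$ therefore stays in $\{m<\frac52\}$, where the two situations agree. By (F2), $\iota_p$ is a chain map on $\mathcal B_p^{<2^p\hbar}$, and $\iota_p\Phi_p=\Phi_p'\iota_{p+1}$ on $\mathcal B_{p+1}^{<2^p\hbar}$. Hence the maps
\[
(\Phi_0'\cdots\Phi_{p-1}')\circ\iota_p\circ(\Phi_0\cdots\Phi_{p-1})^{-1}\colon\ \mathcal B_0^{<2^p\hbar}\longrightarrow(\mathcal B_0')^{<2^p\hbar}
\]
are isomorphisms of dg-algebras, and each extends the previous one. Their union is an isomorphism $\mathcal B_0\cong\mathcal B'_0$.
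\end{proof}

\subsection{The descent theorem}
Fix a nondegenerate admissible form $\alpha$, and let $C_0$ be the set of all vertices. Define
\[
\A_\sigma=\A(\sigma,C_0;\alpha)\,.
\]
This is the dg-subalgebra generated by the chords in $D_\sigma$ which cross no wall.

\begin{thm}\label{thm:descent}
The dg-algebras $\A_\sigma$ have properties (1)--(3) of Theorem \ref{thm:intro}.
\end{thm}

\begin{proof}
Applying Corollary \ref{cor:remove} once for each vertex shows that the inclusions
\[
\A_\sigma\subset\A(\sigma,\varnothing;\alpha)\,,\qquad\A(\varnothing,C_0;\alpha)\subset CE^*(\varSigma;X_0)
\]
are quasi-isomorphisms. The first one and Lemma \ref{lma:local} give (1). Property (2) holds because $D_\tau\subset D_\sigma$ when $\sigma\subset\tau$.

For (3), it remains to see that $\A(\varnothing,C_0;\alpha)$ is the colimit of the $\A_\sigma$. Let $c$ be a chord which crosses no wall, and let $\tau(c)=\{j\mid c\subset D_j\}$. This set is nonempty, since $c$ lies in every $D_j$ that contains its initial point. It is a face, since $D_{\tau(c)}\neq\varnothing$. The chord $c$ is a generator of $\A_\sigma$ exactly when $\sigma\subset\tau(c)$. Likewise, an idempotent of $\varSigma_\tau$ belongs to $\A_\sigma$ exactly when $\sigma\subset\tau$.

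So a compatible family of maps out of the $\A_\sigma$ assigns a single value to each generator and each idempotent. It extends uniquely to the free algebra $\A(\varnothing,C_0;\alpha)$. The extension is a chain map, because $\partial c\in\A_{\tau(c)}$ by Corollary \ref{cor:sub}.
\end{proof}

\end{document}
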